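\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\AI}{A_\infty}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\WF}{\mathcal{WF}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title[Landau--Ginzburg orbifolds of arbitrary weight]{Fukaya categories for Landau--Ginzburg orbifolds of arbitrary weight}
\author{Claude}
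\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Choa and Jeong defined a Fukaya category for a weighted homogeneous polynomial of log Fano or log Calabi--Yau type with a group of diagonal symmetries. It is an $\AI$-structure on the cone of the cap action of the monodromy orbit on the wrapped Fukaya category of the Milnor fiber. We show that such a structure exists for all weights and that it is unique. We also prove their conjecture that, for the trivial group, it is derived equivalent to the Fukaya--Seidel category. The proofs combine obstruction theory with index estimates for twisted Reeb orbits and Calabi--Yau duality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two categories are commonly attached to an isolated hypersurface singularity $W$. One is the Fukaya--Seidel category $\FS(W)$, generated by the thimbles of a Morsification \cite{Se08}. The other is the wrapped Fukaya category of the Milnor fiber $M=M_W$. The first appears in Berglund--H\"ubsch mirror symmetry. The second is better suited to orbifolds, because the symmetries of $W$ act on $M$ while a Morsification usually breaks them.

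Cho, Choa and Jeong \cite{CCJ1} proposed to build the first category out of the second. Let $W(x_1,\dots,x_n)$, $n\geq 2$, be weighted homogeneous of weight $(w_1,\dots,w_n;h)$. Assume it is non-degenerate: its only critical point is the origin, and it has no monomial $x_ix_j$ with $i\ne j$. Put
\[ q_i=w_i/h,\qquad q=q_1+\dots+q_n .\]
The polynomial is called log Fano, log Calabi--Yau or of log general type according as $q>1$, $q=1$ or $q<1$. Let $G_W$ be its finite group of diagonal symmetries. The monodromy defines a Reeb orbit $\Gamma_W$ of the orbifold $[M/G_W]$, whose cap action is a bimodule endomorphism of $\WF([M/G_W])$. The main theorem of \cite{CCJ1} makes the cone of this map into an $\AI$-category when $q\geq1$, by counting popsicles. The hypothesis on $q$ is used to exclude sphere bubbles of codimension one.

A remark at the end of \cite[Section 9]{CCJ1} extends the argument to $q>3/4$. For invertible curve singularities, with three exceptions, an $A_3$-structure is constructed in \cite{CCJ2}, where the existence of an $\AI$-structure is conjectured. Our first result removes the hypothesis altogether.

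\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro1}
Let $W$ be any non-degenerate weighted homogeneous polynomial in $n\geq2$ variables. There is a fractionally graded $\AI$-category $\cF(W,G_W)$, with an action of the character group $G_W^*$, which contains $\WF([M/G_W])$ and which as a bimodule is the cone in
\[ \WF([M/G_W])\xrightarrow{\ \cap\Gamma_W\ }\WF([M/G_W])\longrightarrow \cF(W,G_W)\longrightarrow .\]
It is unique up to isomorphism. In particular it agrees with the category of \cite{CCJ1} when $q\geq1$.
\end{thm}

For a subgroup $G<G_W$ one sets $\cF(W,G)=\cF(W,G_W)\rtimes G^T$, where $G^T=\Hom(G_W/G,\C^*)$. This category is now defined for every pair $(W,G)$. Our second result is \cite[Conjecture 1.2]{CCJ1}, again for all weights.

\begin{thm}[Theorem \ref{thm:FS}]\label{thm:intro2}
The split-closed derived category of $\cF(W,\{1\})$ is equivalent to $\FS(W)$.
\end{thm}

Consequently the known cases of Berglund--H\"ubsch mirror symmetry for $\FS(W)$, such as \cite{FU,HS}, hold for $\cF(W,\{1\})$.

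The closest earlier work on Theorem \ref{thm:intro2} is that of Bae, Cho, Choa and Jeong \cite{BCCJ}. For any isolated singularity they prove that the cone of the cap action has finite-dimensional cohomology and categorifies the Seifert form. They conjecture that it carries an $\AI$-structure \cite[Conjecture 1.16]{BCCJ}. They also conjecture, and announce for later work, that the monodromy class agrees with the natural transformation $s$ in the cup--cap triangle, and they point out that the cone would then compute morphisms in $\FS(W)$ \cite[Section 1.1]{BCCJ}. Proposition \ref{prop:compare} below identifies the two classes, up to automorphisms, in the weighted homogeneous case.

We now describe the proofs. An $\AI$-structure on a cone is a noncommutative divisor in the sense of Seidel \cite{Se17}, and the obstruction theory that we use is his. The obstruction groups are built from the Hochschild cohomology of the wrapped category, twisted by the $N$-th power of the monodromy. They lie in degree $3-2N$ for existence and $2-2N$ for uniqueness. Two estimates show that they vanish, apart from one group which we handle separately.
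\begin{itemize}
\item If $q\leq1$, the twisted Reeb orbits have degree at least $\min(0,2n-2N)$, which is too high to contribute. This bound is in the spirit of McLean's relation between indices and log discrepancies \cite{Mc}.
\item If $q>1$, their degrees are not bounded below. But the cone is proper, so Calabi--Yau duality replaces the positive powers of the monodromy by negative ones. For those the degrees are bounded above. This argument also applies when $q=1$.
\end{itemize}
To compare with $\FS(W)$, we show that the monodromy class and $s$ have the same cone. Uniqueness then identifies the two $\AI$-structures. Rigidity arguments based on Hochschild cohomology have been used for Milnor fibers by Lekili and Ueda \cite{LU}, and Ueda \cite{Ue} identifies $s$ on the mirror side by a dimension count like the one in Section \ref{sec:general}.

Our higher operations come from obstruction theory. We do not claim that the popsicle counts themselves satisfy the $\AI$-relations for $q<1$, and we do not treat singularities that are not weighted homogeneous. The main results taken from the literature are stated in Section \ref{sec:inputs}.

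\subsection{Example: Fermat polynomials}
Let $W=x_1^h+\dots+x_n^h$ with $h>n\geq3$, so that $q=n/h$ can be arbitrarily small. The orbits twisted by the $N$-th power of the monodromy come in one family for each integer $a$ with $ah\leq N$. This family is a copy of the link, or of $M$ if $ah=N$, and its lowest degree is $2an-2ah$. As $N$ grows, arbitrarily negative degrees occur. However, for $a\geq1$ we have $2an-2ah\geq 2n-2N>3-2N$, so these degrees never reach the obstructions. For $N=1$ the only generator of degree zero is the monodromy orbit. Hence $s$ is a multiple of it.

\subsection{Structure of the paper}
Section \ref{sec:setup} fixes the setting and states the results that we quote. Section \ref{sec:algebra} contains the obstruction theory. We estimate the indices of twisted Reeb orbits in Section \ref{sec:index} and deduce the vanishing of the obstruction groups in Section \ref{sec:vanishing}. Section \ref{sec:compare} compares the monodromy orbit with the cup functor. The two theorems are proved in Section \ref{sec:proof}.

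\section{Wrapped Fukaya category of the Milnor fiber}\label{sec:setup}

All categories are over $\C$ and cohomologically unital. A bimodule is \emph{proper} if its value on each pair of objects has finite-dimensional total cohomology. We write $\mu$ for the Milnor number. Non-degeneracy implies $q_i\leq\frac12$ (see \cite[Section 7.2]{CCJ1}).

\subsection{Monodromy and gradings}
Let
\[\Phi_t(x)=(e^{2\pi i q_1t}x_1,\dots,e^{2\pi iq_nt}x_n),\qquad J=\Phi_1\in G_W .\]
Then $W\circ\Phi_t=e^{2\pi it}W$, and $J$ has order $h$. We use the $G_W$-invariant Liouville model of $M$ from \cite[Section 7.4]{CCJ1}. Its collar lies in $W^{-1}(0)$, its contact boundary is the link $L_W$, and the Reeb flow is $\Phi_t$.

We grade $M$ by the residue form $\Omega=dx_1\cdots dx_n/dW$, which satisfies $\Phi_t^*\Omega=e^{2\pi it(q-1)}\Omega$. Let $\rho$ be $J$ with the grading given by the phase $q-1$. Undoing the Reeb flow at infinity identifies $\rho$ with the compactly supported counterclockwise monodromy, graded trivially at infinity. We have $\rho^h=[2h(1-q)]$, as in \cite{Se00}.

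Let $\cC$ be the wrapped Fukaya category of $M$, on a collection of branes that $G_W$ permutes freely. As in \cite[Section 7.3]{CCJ1} we use equivariant Floer data, so that $G_W$ acts strictly and $\WF([M/G_W])$ is the orbit category $\cC/G_W$. Since $G_W$ preserves $\Omega$ only up to a character, one shifts each object by a rational number to make the action preserve degrees. This is the fractional grading. Such shifts cancel in the degree of a Hochschild cochain, so all the $\Ext$ groups below are $\Z$-graded.

The branes in \cite{CCJ1} avoid the fixed loci of the nontrivial elements of $G_W$. The next lemma shows that there are enough of them.

\begin{lemma}\label{lem:cocores}
The manifold $M$ has a $G_W$-invariant Weinstein structure whose critical cocores are properly embedded, avoid these fixed loci, and are permuted freely.
\end{lemma}
\begin{proof}
We may deform equivariantly to a Stein domain $\{W=1,\ |x|^2\leq c\}$. Let $\kappa$ be an invariant cutoff function, equal to $1$ near the critical points of $|x|^2$ and to $0$ near the boundary. For small $\eta>0$ put
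\[\psi=|x|^2+\eta^{3/4}\,\kappa\sum_i\log(\eta+|x_i|^2).\]
The added term is $O(\eta^{1/4})$ in $C^1$, and its Levi form is bounded below by $-O(\eta^{1/4})$. So $\psi$ is strictly plurisubharmonic, with all critical points in $\{\kappa=1\}$.

The normal space of a fixed locus $M^g$ is spanned by the coordinates that $g$ moves. Along $M^g\cap\{\kappa=1\}$ the Hessian of $\psi$ in these directions is at least $2\eta^{-1/4}-O(1)>0$. After a small invariant Morse perturbation \cite{Wa}, a critical point on $M^g$ therefore has index at most $\dim_\C M^g<n-1$. Thus the critical points of index $n-1$ lie in the free locus. So do their unstable manifolds, because the flow preserves that locus. A generic invariant perturbation in the free locus makes them properly embedded.
\end{proof}

We always take $\cC$ to contain these cocores, and we write $\cC_0$ for the full subcategory on them.

\subsection{Twisted Hochschild cohomology}
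Define invertible $\cC$-bimodules and their $\Ext$ groups by
\[E_N(K,L)=CW^*(K,\rho^NL),\qquad E=E_{-1},\qquad R_N^j=\Ext^j(\cC,E_N).\]
Then $E^{\otimes N}\simeq E_{-N}$ and $\Ext^j(E_a,E_{a+N})=R_N^j$. In particular $R_1^0=\Ext^0(E,\cC)$. For $\theta\in R_1^0$ we write
\[P_\theta=\Cone(\theta:E\to\cC).\]

Let $HF_N^*(a)$ be the Floer cohomology generated by trajectories $y$ with $y(1)=J^Ny(0)$, for a Hamiltonian of slope $a$, graded by $\rho^N$. Let $SH_N^*$ be its direct limit as $a\to\infty$. This is the group $SH^*(\rho^{-N})$ of \cite[Section 2]{BCCJ}. The pair-of-pants product adds both the indices $N$ and the slopes.

Every $p\in L_W$ is joined to $Jp$ by a Reeb chord of length one. For slope $1^+$, slightly greater than one, these are the only generators for $N=1$, and $HF^*_1(1^+)=H^*(L_W)$. The \emph{monodromy class} $\Gamma\in SH_1^0$ is the image of $1\in H^0(L_W)$. It is $G_W$-invariant, and on the quotient it is the orbit $\Gamma_W$.

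The cap action of $\Gamma$ is the bimodule form of its closed-open image. We fix a $G_W$-invariant cochain representative
\[\gamma=\cap\Gamma:E\to\cC\]
and use the same letter for its class in $R_1^0$. Since $J\in G_W$, the bimodule $E$ descends to a shift of the diagonal bimodule of $\cC/G_W$, and $\gamma$ descends to $\cap\Gamma_W$.

\subsection{Results that we use}\label{sec:inputs}
The quadratic and localization models of wrapped categories are equivalent by \cite[Proposition 2.6]{Sy}, and we pass between them freely.

\begin{thm}[\cite{CDGG}, {\cite[Theorem 1.13]{GPS}}, \cite{Ga1,Ga2}]\label{thm:CY}
The subcategory $\cC_0$ generates $\cC$, and $M$ is non-degenerate in the sense of \cite{Ga1}. The category $\cC_0$ is homologically smooth, with inverse dualizing bimodule $\cC_0[1-n]$. It is not proper.
\end{thm}

For the last assertion, \cite{Ga2} shows that $\cC_0$ is either zero or not proper, and the vanishing cycles are nonzero objects. By generation, restriction to $\cC_0$ does not change $\Ext$ groups of bimodules.

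\begin{thm}[Jeffs--Yao--Zhao {\cite[Sections 1.1 and 4]{JYZ}}; Ganatra \cite{Ga1} for $N=0$]\label{thm:CO}
The twisted closed-open maps $SH_N^*\to R_N^*$ are isomorphisms, compatible with products.
\end{thm}

The reference treats the non-negative powers of the monodromy on a non-degenerate Liouville manifold. These suffice here, since $\rho^h$ is a shift.

\begin{thm}[{\cite[Theorems 1.3, 1.6 and 1.8]{BCCJ}}]\label{thm:seifert}
The bimodule $P_\gamma$ is proper. Up to sign and order of the arguments, $\chi(P_\gamma(K,L))$ is the Seifert pairing of the variations of $[K]$ and $[L]$. In particular it is a unimodular bilinear form $\chi_\gamma$ on the lattice $\Lambda=H_{n-1}(M,\partial M)\cong\Z^\mu$.
\end{thm}

We take $\FS(W)$ to be the triangulated envelope of the partially wrapped category of $\C^n$, stopped at a page of the Milnor open book. Let $\cup:\cC\to\FS(W)$ be the cup functor, also called the Orlov functor.

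\begin{thm}[\cite{GPS}, {\cite[Theorem 1.3]{Sy}}]\label{thm:cup}
The category $\FS(W)$ is proper and has a full exceptional collection of $\mu$ thimbles. It is generated by the image of $\cC_0$. There is a class $s\in R_1^0$ and an exact triangle of bimodules
\[E\xrightarrow{\ s\ }\cC\longrightarrow\cup^*\FS(W)\longrightarrow,\]
whose second arrow is induced by the functor $\cup$.
\end{thm}

The first sentence is \cite[Corollary 1.17]{GPS}. The second follows from \cite[Theorem 1.13]{GPS}, because $\C^n$ has no critical handles and $\cup$ takes cocores to linking discs. The triangle says that the cotwist of $\cup$ is $\rho^{-1}$. It was found by Abouzaid and Ganatra (see \cite[Section 2]{Je}), and Sylvan proves it for swappable stops; here $\Phi_t$ provides the swap. Transport in $\C^n$ grades $J$ by the phase $q$, giving $\rho[-2]$, which accounts for the shift in his statement.

In particular $P_s$ is proper. Since $\cC_0$ is not, $s\neq0$.

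\section{$\AI$-structures on a cone}\label{sec:algebra}

In this section $\cC$ is any $\AI$-category, $E$ is a bimodule, and $\theta:E\to\cC$ is a closed bimodule map of degree zero. Let $P=\cC\oplus E[1]$ be its cone. We call inputs from $E[1]$ \emph{$\epsilon$-inputs}. The formalism is that of \cite[Section 2]{Se17} and \cite[Section 3]{Se21}. We give proofs in the form we need.

\begin{defn}
A \emph{divisor structure} on $P$ is an $\AI$-category with morphism spaces $P(K,L)$, whose operations with no $\epsilon$-input are those of $\cC$, and whose operations with one $\epsilon$-input are those of the bimodule $P$. An \emph{isomorphism} of divisor structures is an $\AI$-functor whose components with at most one $\epsilon$-input are those of the identity.
\end{defn}

For a bimodule $Y$ and $N\geq1$, let $\fg_N(Y)$ be the space of multilinear maps to $Y[1]$ on composable words in $\cC[1]$ and $E[2]$ having exactly $N$ letters from $E[2]$. We call these letters $\epsilon$-letters. The bar formula for the tensor product identifies $\fg_N(Y)$ with the complex of bimodule maps $E^{\otimes N}[2N]\to Y[1]$. Its differential $\delta$ has two kinds of terms. Either the bimodule operations of $Y$ are applied to the output, or an operation of $\cC$ or $E$ is inserted among the inputs. Thus
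\begin{equation}\label{eq:g}
H^i(\fg_N(Y))=\Ext^{i+1-2N}(E^{\otimes N},Y).
\end{equation}

A divisor structure is a square-zero coderivation $\mathsf D$ of the tensor coalgebra on $P[1]$, with components $M_0+M_1+M_2+\cdots$. Here $M_N$ has $N$ $\epsilon$-inputs, and $M_0,M_1$ are prescribed. Any coderivation of this form does not increase the number of $\epsilon$-letters. Its square vanishes on words with at most one $\epsilon$-letter, because $P$ is a bimodule.

Suppose $\mathsf D^2$ vanishes on words with fewer than $N$ $\epsilon$-letters, where $N\geq2$. Let $o_N\in\fg_N(P)$ be its component on words with exactly $N$. Consider a composite of two operations which has $N$ $\epsilon$-inputs in total and one factor in $\fg_N(P)$. The other factor is either applied to the output and has no further $\epsilon$-input, or is inserted among the inputs and preserves the number of $\epsilon$-letters. These are exactly the terms of $\delta$. So $\mathsf D\mathsf D^2=\mathsf D^2\mathsf D$ gives $\delta o_N=0$. For the same reason, adding $m\in\fg_N(P)$ to $M_N$ changes $o_N$ by $\delta m$. In particular the class
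\[[o_2]\in\Ext^{-1}(E^{\otimes2},P)\]
depends only on $\theta$, and it vanishes if $P$ has a divisor structure.

\begin{prop}\label{prop:obstruction}
Let a finite group $G$ act strictly on $\cC$ and $E$, fixing $\theta$.
\begin{enumerate}
\item If $[o_2]=0$ and $\Ext^{3-2N}(E^{\otimes N},P)=0$ for all $N\geq3$, then $P$ has a $G$-invariant divisor structure.
\item If $\Ext^{2-2N}(E^{\otimes N},P)=0$ for all $N\geq2$, then any two $G$-invariant divisor structures on $P$ are $G$-equivariantly isomorphic.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Suppose invariant $M_0,\dots,M_{N-1}$ have been chosen so that $\mathsf D^2$ vanishes on words with fewer than $N$ $\epsilon$-letters. The cocycle $o_N$ is invariant and has degree $2$, so it is exact by \eqref{eq:g} and the hypothesis. Average a primitive of $-o_N$ over $G$ and call it $M_N$. Then continue with $N+1$.

(2) Suppose two structures first differ in their components with $N\geq2$ $\epsilon$-inputs. The difference is an invariant cocycle of degree $1$ in $\fg_N(P)$. By \eqref{eq:g} it equals $\delta\varphi$, and we may take $\varphi$ invariant. Conjugating by the formal diffeomorphism $\mathrm{id}\pm\varphi$ removes the difference. It does not affect components with fewer $\epsilon$-inputs, and terms quadratic in $\varphi$ have at least $2N-1>N$ of them. The infinite composite of these diffeomorphisms stabilizes on each word and is the required isomorphism.
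\end{proof}

\begin{lemma}\label{lem:transfer}
Let $F:\cC\to\cA$ be an $\AI$-functor such that $E\xrightarrow{\theta}\cC\to F^*\cA$ is part of an exact triangle of bimodules. Then $P$ has a divisor structure on which $F$ extends to a cohomologically fully faithful functor to $\cA$.
\end{lemma}
\begin{proof}
By hypothesis the map $\cC\to F^*\cA$ extends to a bimodule quasi-isomorphism $f:P\to F^*\cA$. We construct $\mathsf D$ together with a coalgebra map $\Psi$, with components $\Psi_0+\Psi_1+\cdots$, to the bar construction of $\cA$. Start with $\Psi_0=F$ and $\Psi_1=f|_{E[1]}$. Then $\mathsf R=\mathsf D_\cA\Psi-\Psi\mathsf D$ vanishes on words with at most one $\epsilon$-letter.

Suppose $\mathsf D^2$ and $\mathsf R$ vanish on words with fewer than $N$ $\epsilon$-letters. Let $o_N$ and $o'_N$ be their components on words with exactly $N$. The identity $\mathsf D_\cA\mathsf R+\mathsf R\mathsf D=-\Psi\mathsf D^2$ gives $\delta o'_N=-f_*o_N$. So $(o_N,o_N')$ is a cocycle in the cone of $f_*:\fg_N(P)\to\fg_N(F^*\cA)$, which is acyclic. Adding $(M_N,\Psi_N)$ changes this cocycle by $(\delta M_N,\ \delta\Psi_N-f_*M_N)$, so we can make it zero. The linear term of the resulting functor is that of $f$.
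\end{proof}

\section{Twisted Reeb orbits and their indices}\label{sec:index}

We return to the Milnor fiber. Fix $N\in\Z$, and take a Hamiltonian that is constant on the compact part and convex in the Liouville coordinate. Its twisted orbits form Morse--Bott families $\Sigma_k$, indexed by a discrete set of real numbers $k\leq N$.
\begin{itemize}
\item The constant orbits form $\Sigma_N=M^{J^N}$.
\item The orbits of length $l>0$ start at the points $p\in L_W$ with $\Phi_l(p)=J^Np$. They form $\Sigma_k=L_W\cap\mathrm{Fix}(\Phi_k)$, where $k=N-l$.
\end{itemize}
These are the families studied in \cite[Section 8]{CCJ1}. Indexing them by $k$ makes their degrees independent of $N$.

Suppose $p\in\Sigma_k$. Then $p\neq0$, so $dW_p\neq0$, and $dW_p\circ\Phi_k=e^{2\pi ik}dW_p$. Hence there is an index $j$ with
\begin{equation}\label{eq:j}
kq_j\equiv k\pmod\Z,
\end{equation}
and the eigenvalues of $\Phi_k$ on $T_pM$ are $e^{2\pi ikq_i}$ for $i\neq j$. Let $m$ be the number of $i\ne j$ with $kq_i\in\Z$. For $k<N$, the manifold $\Sigma_k$ has real dimension $2m-1$. For $k=N$ it is the Milnor fiber of the restriction of $W$ to a coordinate subspace, and has the homotopy type of a complex of dimension $m$.

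\begin{prop}\label{prop:index}
There is a spectral sequence converging to $R_N^*$ whose first page is the sum of the groups $H^{*-D(k)}(\Sigma_k)$, with rank one local coefficients, where
\begin{equation}\label{eq:D}
D(k)=2\sum_{i=1}^n\lceil kq_i\rceil-2\lceil k\rceil=2k(q-1)+2\sum_{i\neq j}\bigl(\lceil kq_i\rceil-kq_i\bigr).
\end{equation}
The same holds for $HF_N^*(a)$, using the families with $N-k<a$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:CO}, we may use the Morse--Bott spectral sequence of the action filtration (see \cite{KvK}). It remains to compute the degree shifts.

Consider a clean family whose linearized return map is a graded unitary map. Write its eigenvalues as $e^{2\pi i\vartheta_a}$, where the real numbers $\vartheta_a$ add up to the phase of the grading. The shift is then $-2\sum_a\lfloor\vartheta_a\rfloor$. This follows from additivity of the index and the case of a rotation of $\C$, normalized so that a minimum of a small Hamiltonian has degree zero. For a non-constant family, convexity of the Hamiltonian adds a nondegenerate minimum in the radial direction, which does not change the shift.

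On $\Sigma_k$ the unitary map is $J^{-N}\Phi_l=\Phi_{-k}$, with phase $-k(q-1)$. Take the angles $-kq_i$ for $i\neq j$, and add the integer $k-kq_j$ to one of them to obtain the correct sum. The shift is
\[2\sum_{i\neq j}\lceil kq_i\rceil-2(k-kq_j).\]
By \eqref{eq:j} we have $\lceil kq_j\rceil-kq_j=\lceil k\rceil-k$, which gives both expressions in \eqref{eq:D}.
\end{proof}

For $N=1$ there are no families with $0<k\leq1$, since then $0<kq_i<1$ for all $i$. Let $\Gamma_1,\dots,\Gamma_r\in R_1^0$ be the classes of the components of $\Sigma_0=L_W$, so that $\gamma=\sum\Gamma_i$. If $n\geq3$, the link is connected and $r=1$.

\begin{cor}\label{cor:degrees}\leavevmode
\begin{enumerate}
\item If $q\leq1$ and $N\geq0$, then $R_N^i=0$ for $i<\min(0,4-2N)$.
\item If $q\geq1$ and $N\leq0$, then $R_N^i=0$ for $i>2n-3$. If $q>1$, this holds for $i>2n-4$.
\item If $q<1$, then $\Gamma_1,\dots,\Gamma_r$ is a basis of $R_1^0$, and each $R_0^i$ is finite-dimensional.
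\item If $q=1$ and $n\geq3$, then $\dim HF_1^0((1+ah)^+)\leq a+1$ for every integer $a\geq0$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) For $k\leq0$ we have $D(k)\geq2k(q-1)\geq0$. For $0<k\leq N$, each $\lceil kq_i\rceil$ is at least $1$, so $D(k)\geq2n-2N\geq 4-2N$.

(2) By \eqref{eq:D}, $D(k)\leq2k(q-1)+2(n-1-m)$, with strict inequality if $m<n-1$. A family with $k<N$ therefore contributes in degrees at most
\[D(k)+2m-1\leq2k(q-1)+2n-3.\]
Since $k<0$, this is at most $2n-3$, and is smaller if $q>1$.

The constant family contributes in degrees at most $D(N)+m$. If $m=0$, this is an even number less than $2n-2$. If $m\geq1$, it is at most $2N(q-1)+2n-3$, which settles all cases except $N=0$ with $q>1$. In that case $n\geq3$, and $D(0)+m=n-1\leq2n-4$.

(3) For $k<0$ we have $D(k)\geq2|k|(1-q)>0$. So for $N=1$, the first page vanishes in negative degrees and equals $H^0(L_W)$ in degree zero. These classes are cocycles, as they come from slope $1^+$. The same inequality shows that only finitely many families contribute to each $R_0^i$.

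(4) Here $D(k)\geq0$, with equality only if $kq_i\in\Z$ for all $i\neq j$. Suppose equality holds and $k\notin\Z$. Then $W$ vanishes on the hyperplane $\{x_j=0\}$ fixed by $\Phi_k$, so $W$ is reducible. This is impossible for an isolated singularity with $n\geq3$. Thus $k\in\Z$, and \eqref{eq:j} gives $\Phi_k=\mathrm{id}$. So the contributions to degree zero come from $k=0,-h,\dots,-ah$, and each of these families is the connected manifold $L_W$.
\end{proof}

\section{Vanishing of the obstruction groups}\label{sec:vanishing}

For $\theta\in R_1^0$ and $N\geq1$ put $Q_N^i(\theta)=\Ext^i(E^{\otimes N},P_\theta)$. The triangle defining $P_\theta$ gives an exact sequence
\begin{equation}\label{eq:les}
Q_N^{i-1}(\theta)\to R_{N-1}^i\xrightarrow{\ \theta\ }R_N^i\to Q_N^i(\theta)\to R_{N-1}^{i+1}.
\end{equation}

\begin{lemma}\label{lem:dual}
Suppose $q\geq1$ and $P_\theta$ is proper. Then $Q_N^i(\theta)=0$ for all $N\geq1$ and $i<0$. If $q>1$, then also $Q_N^0(\theta)=0$.
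\end{lemma}
\begin{proof}
Restrict to the finite category $\cC_0$. By Theorem \ref{thm:CY}, its enveloping algebra is smooth and Calabi--Yau of dimension $2n-2$. The bimodule $P_\theta$ is a module over this algebra with finite-dimensional total cohomology. Serre duality for such modules \cite[Lemma 4.1]{Ke} gives
\[Q_N^i(\theta)\cong\Ext^{2n-2-i}(P_\theta,E_{-N})^\vee.\]
Applying $\Ext(-,E_{-N})$ to $E\to\cC\to P_\theta$ gives an exact sequence
\[R_{1-N}^{2n-3-i}\to\Ext^{2n-2-i}(P_\theta,E_{-N})\to R_{-N}^{2n-2-i}.\]
In the stated ranges, both outer groups vanish by Corollary \ref{cor:degrees}(2).
\end{proof}

\begin{prop}\label{prop:vanishing}
For any $q$, we have
\[Q_N^{2-2N}(\gamma)=0\quad(N\geq2),\qquad Q_N^{3-2N}(\gamma)=0\quad(N\geq3).\]
If $q\geq1$, then also $Q_2^{-1}(\gamma)=0$.
\end{prop}
\begin{proof}
For $q\geq1$ this follows from Theorem \ref{thm:seifert} and Lemma \ref{lem:dual}. Let $q<1$, and let $(N,i)$ be one of the pairs in question. Then $i<\min(0,4-2N)$ and $i+1<\min(0,6-2N)$. So $R_N^i$ and $R_{N-1}^{i+1}$ vanish by Corollary \ref{cor:degrees}(1), and \eqref{eq:les} gives the claim.
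\end{proof}

\section{The monodromy orbit and the cup functor}\label{sec:compare}

In this section all bimodules are restricted to $\cC_0$. The case $n=2$, $q=1$ is that of $x_1^2+x_2^2$, which we treat directly in Section \ref{sec:proof}.

\begin{prop}\label{prop:compare}
Suppose $(n,q)\neq(2,1)$. There is a strict automorphism $\Theta$ of $\cC_0$, fixing the objects and commuting with $\rho$, and an invertible element $u\in\Ext^0(E,E)$, such that
\[\Theta^*s=\gamma\circ u.\]
If $n\geq3$, one can take $\Theta=\mathrm{id}$. Consequently $E\xrightarrow{\gamma}\cC_0\to(\cup\circ\Theta)^*\FS(W)$ is part of an exact triangle.
\end{prop}

The last sentence follows from the others and Theorem \ref{thm:cup}. We prove the rest separately for the three types.

\subsection{Log Fano case}
Both $P_\gamma$ and $P_s$ are proper. By Lemma \ref{lem:dual} and \eqref{eq:les} with $N=1$, composition with either $\gamma$ or $s$ is a bijection $\Ext^0(E,E)\to R_1^0$. Write $s=\gamma u$ and $\gamma=su'$. Injectivity gives $uu'=u'u=1$. \qed

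\subsection{Log general type}\label{sec:general}
By Corollary \ref{cor:degrees}(3) we can write $s=\sum c_i\Gamma_i$. If $r=1$ we are done, since $s\neq0$. So let $n=2$ and $r\geq2$. Then $M$ is a surface of negative Euler characteristic whose boundary circles are Reeb orbits, of periods $\ell_1,\dots,\ell_r$.

Let $\alpha$ be a closed $J$-invariant one-form on $M$. Define the \emph{weight} of a twisted orbit $y$ to be $\int_y\alpha$. By Stokes' theorem, weights are preserved by the Floer differential and add under products. The weight $\beta_i$ of $\Gamma_i$ is the integral of $\alpha$ over the $i$-th boundary circle, divided by $\ell_i$. Hence $\sum\ell_i\beta_i=0$. Every vector $(\beta_i)$ satisfying this relation occurs: take a closed form with the required boundary periods and average it over $J$.

\emph{Step 1: all $c_i$ are nonzero.} Suppose $c_1=0$. Choose a real $\alpha$ with $\beta_1>0$ and $\beta_i<0$ for $i>1$. Put $e=2h(1-q)>0$. Then
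\[s^h\in R_h^0=R_0^e=SH^e(M)\]
is a sum of classes of negative weight. The cone of $s^h$ is an iterated extension of twists of $P_s$, so it is proper. As $\cC_0$ is smooth, the Hochschild cohomology with coefficients in this cone is finite-dimensional. Therefore multiplication by $s^h$ maps $SH^i(M)$ onto $SH^{i+e}(M)$ for all large $i$. For such $i$, the largest weight in degree $i+e$, if there is one, is less than the largest weight in degree $i$.

Each $SH^i(M)$ is finite-dimensional, and it vanishes for $i<0$. It follows that the weights in $SH^*(M)$ are bounded above. On the other hand, the $a$-fold cover of the first boundary circle is the only family of orbits in its free homotopy class, and contributes a copy of $H^*(S^1)$ to $SH^*(M)$. Its weight $a\ell_1\beta_1$ tends to infinity with $a$. This is a contradiction.

\emph{Step 2: rescaling.} Now let $\alpha$ be complex-valued. The objects of $\cC_0$ are arcs, permuted freely by $J$. So we can choose primitives $f_K$ of $\alpha|_K$ with $f_{JK}\circ J=f_K$. Let $\Theta$ multiply a chord $y$ from $K$ to $L$ by
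\[\exp\Bigl(\int_y\alpha+f_K(y(0))-f_L(y(1))\Bigr).\]
Stokes' theorem on discs shows that $\Theta$ is a strict automorphism, and it commutes with $\rho$. Stokes' theorem on the domains of the closed-open map shows that $\Theta^*\Gamma_i=e^{-\beta_i}\Gamma_i$.

Choose logarithms of the $c_i$ and write $\log c_i=b+\beta_i$ with $\sum\ell_i\beta_i=0$. For the corresponding $\alpha$ we get $\Theta^*s=e^b\gamma$. \qed

\subsection{Log Calabi--Yau case}
Here $n\geq3$ and $\rho^h=\mathrm{id}$. Put $z=\gamma^h\in R_h^0=R_0^0$.

\emph{Step 1: $R_1^0=\gamma\cdot\C[z]$.} By Lemma \ref{lem:dual} and \eqref{eq:les}, multiplication by $\gamma$ is injective on $R_{N}^0$ for all $N\geq0$. The element $z$ is not invertible, since otherwise $P_\gamma$ would be acyclic, contrary to Theorem \ref{thm:seifert}. Suppose $z$ satisfied a polynomial relation. By injectivity we could cancel powers of $z$ and obtain a relation with nonzero constant term, which would make $z$ invertible. So $\gamma,\gamma z,\dots,\gamma z^a$ are linearly independent for every $a$.

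These classes come from $HF_1^0((1+ah)^+)$. By Corollary \ref{cor:degrees}(4) they span its image in $R_1^0$. Letting $a\to\infty$ proves the claim. Since $s\ne0$, we can write
\[s=\gamma\,z^a\,p(z),\qquad a\geq0,\quad p(0)\neq0.\]
It remains to show that $a=0$ and that $p(z)$ is invertible.

\emph{Step 2: splitting $\FS(W)$.} The class $z$ gives a central endomorphism $z_K$ of each object $K$. Its left and right actions agree on $H^*(\cC_0)$. They also agree on $H^*(E)$, because $\gamma$ is $J$-invariant. So on
\[H^*(P_s(K,L))=\Hom^*(\cup K,\cup L)\]
the two actions commute and differ by a nilpotent operator.

The category $\FS(W)$ is proper, and it is idempotent complete because it has a full exceptional collection. Write $\cup K=X_K\oplus Y_K$, with $\cup(z_K)$ nilpotent on $X_K$ and invertible on $Y_K$. By the preceding paragraph there are no morphisms in either direction between $X_K$ and $Y_L$. Thus $\FS(W)=\cA'\oplus\cA''$, where $\cA'$ is generated by the $X_K$ and $\cA''$ by the $Y_K$.

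Each thimble is indecomposable, so it lies in one of the two summands. Hence $\cA'$ and $\cA''$ have full exceptional collections, of lengths $\mu'$ and $\mu-\mu'$. In particular $K_0(\cA')\cong\Z^{\mu'}$ has a unimodular Euler form, and it is generated by the classes $[X_K]$.

The factorization of $s$ gives an exact triangle
\[\Cone\bigl(p(z):E\to E\bigr)\to P_s\to P_{\gamma z^a}.\]
The element $z$ acts invertibly on the cohomology of the first term and nilpotently on that of the third. Therefore
\begin{align*}
\Hom^*(X_K,X_L)&\cong H^*(P_{\gamma z^a}(K,L)),\\
\Hom^*(Y_K,Y_L)&\cong H^*(\Cone(p(z))(K,L)).
\end{align*}

\emph{Step 3: Euler forms.} The map $\gamma z^a$ is a composite of $ah+1$ twists of $\gamma$, so
\[\chi(X_K,X_L)=\sum_{i=0}^{ah}\chi_\gamma([K],\rho_*^{-i}[L])=\chi_\gamma\bigl([K],(1+a\Pi)[L]\bigr),\qquad\Pi=\sum_{i=1}^h\rho_*^i.\]
The operator $\Pi/h$ is the projection onto the monodromy invariants of $\Lambda\otimes\C\cong H^{n-1}(M;\C)$. Its rank $\nu$ is positive: the class of $\Omega$ is nonzero \cite{St}, and it is invariant because $q=1$. By Theorem \ref{thm:seifert}, the form on the right is nondegenerate on $\Lambda$, with determinant $\pm(1+ah)^\nu$.

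The free abelian group on the cocores surjects onto both $\Lambda$ and $K_0(\cA')$. The two nondegenerate forms pull back to the same form on it. So both lattices are isometric to its quotient by the radical. Comparing determinants gives $a=0$, and comparing ranks gives $\mu'=\mu$. Thus $\cA''=0$, the cone of $p(z)$ is acyclic, and $u=p(z)$ is invertible. \qed

\section{The Fukaya category $\cF(W,G)$}\label{sec:proof}

We first relate structures on $M$ to structures on the quotient. The orbit category $\cC/G_W$ has morphism spaces $\bigoplus_{g}CW^*(K,gL)$. They are graded by $g\in G_W$, or equivalently they carry an action of $G_W^*$. The bimodule $P_\gamma$ descends to
\[CW^*(K,L)\oplus CW^*(K,L)\,\epsilon,\qquad\deg\epsilon=\deg\Gamma_W-1=1-2q,\]
where $CW^*$ is now taken in the quotient. The symbol $\epsilon$ accounts for the twist by $J$, and $G_W^*$ acts on it accordingly, as in \cite[Section 7.6]{CCJ1}.

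An operation on the quotient commutes with $G_W^*$ exactly when it respects the $G_W$-grading, that is, when it comes from a $G_W$-invariant operation upstairs. So graded $G_W^*$-equivariant divisor structures on $\Cone(\cap\Gamma_W)$ are the same as $G_W$-invariant divisor structures on $P_\gamma$. The same is true of their isomorphisms.

\begin{thm}\label{thm:main}
Let $W$ be a non-degenerate weighted homogeneous polynomial in $n\geq2$ variables. Then $P_\gamma$ has a $G_W$-invariant divisor structure $\cB$, unique up to equivariant isomorphism. The category $\cF(W,G_W)=\cB/G_W$ has the following properties.
\begin{enumerate}
\item It has the same objects as $\WF([M/G_W])$.
\item Its morphism spaces are $CW^*(K,L)\oplus CW^*(K,L)\epsilon$.
\item The inclusion of $\WF([M/G_W])$ is a strict $\AI$-functor.
\item As a bimodule over $\WF([M/G_W])$, it is the cone of $\cap\Gamma_W$.
\end{enumerate}
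For $q\geq1$ it is isomorphic to the popsicle category of \cite{CCJ1}.
\end{thm}
\begin{proof}
We first show that $[o_2]=0$. For $q\geq1$ this class lies in $Q_2^{-1}(\gamma)$, which vanishes by Proposition \ref{prop:vanishing}. For $q<1$, Proposition \ref{prop:compare} and Lemma \ref{lem:transfer} give a divisor structure on $P_\gamma|_{\cC_0}$, not necessarily invariant. So $[o_2]$ restricts to zero on $\cC_0$, and restriction is an isomorphism on $\Ext$ groups.

Existence and uniqueness now follow from Propositions \ref{prop:obstruction} and \ref{prop:vanishing}. Properties (1)--(4) hold by the definition of a divisor structure.

In the popsicle category, the operations with no $\epsilon$-input are the wrapped operations. Those with one $\epsilon$-input consist of the wrapped operations and the cap action \cite[Section 5.3]{CCJ1}. The category is fractionally graded and $G_W^*$-equivariant \cite[Sections 7.5 and 7.6]{CCJ1}. It is therefore one of the structures covered by the uniqueness statement.
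\end{proof}

\begin{defn}
For $G<G_W$, set $\cF(W,G)=\cF(W,G_W)\rtimes G^T$.
\end{defn}

Splitting the idempotents of $\C[G^T]$ identifies this semi-direct product with $\cB/G$, up to Morita equivalence (see \cite{Se15} and \cite[Section 7.6]{CCJ1}). In particular $\cF(W,\{1\})$ is Morita equivalent to $\cB$.

\begin{thm}\label{thm:FS}
The triangulated envelope of $\cB$ is quasi-equivalent to $\FS(W)$. Hence the split-closed derived category of $\cF(W,G_W)\rtimes G_W^*$ is equivalent to $\FS(W)$.
\end{thm}
\begin{proof}
The functor $\cC\to\cB$ is the identity on objects. So the full subcategory $\cB_0$ on the cocores generates $\cB$.

Suppose $(n,q)\neq(2,1)$. Proposition \ref{prop:compare} and Lemma \ref{lem:transfer} give a divisor structure $\cB_0'$ on $P_\gamma|_{\cC_0}$, with a cohomologically fully faithful functor to $\FS(W)$ that sends $K$ to $\cup K$. The image generates by Theorem \ref{thm:cup}. Propositions \ref{prop:vanishing} and \ref{prop:obstruction}(2), applied with the trivial group, give $\cB_0\cong\cB_0'$. This proves the theorem in this case.

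Finally let $n=2$ and $q=1$, so that $M=T^*S^1$ and $\mu=1$. Choose a cocore $K$ whose class generates $\Lambda$. It is isotopic to a cotangent fiber, so it generates $\cC$, and $HW^*(K,K)$ is a Laurent polynomial ring in one variable, concentrated in degree zero. We have $\rho K\cong K$, with no shift since $\rho^2=\mathrm{id}$.

Thus $\gamma$ induces a map between free modules of rank one over this ring. By Theorem \ref{thm:seifert}, its cone has finite-dimensional cohomology and Euler characteristic $\pm1$. So the map is injective with one-dimensional cokernel. The generator $K$ of $\cB$ therefore has endomorphism algebra $\C$. The category $\FS(W)$ is also generated by one exceptional object, so the two are equivalent.

The second assertion follows because $\FS(W)$ is split-closed.
\end{proof}

\end{document}
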